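# Interaction corrections: the Lorenz number of two-dimensional disordered metals at arbitrary $T\tau$ and parallel field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The deviation from the Wiedemann-Franz law in a two-dimensional disordered metal is calculated to first order in the inverse conductance, for arbitrary $T\tau$ and $E_Z\tau$ ($E_Z$ is the Zeeman energy and $\tau$ the elastic time). In each interaction channel the result is the thermal average of an elementary function. The known diffusive and quasiballistic expressions are recovered as limits. Beyond these limits, I obtain the full crossover in the triplet channel, the Coulomb correction without the logarithmic approximation, and a term linear in $T\tau$ that includes the heat carried by plasmons and spin waves. For a small Fermi-liquid parameter $F_0^\sigma$ this term controls the field dependence throughout the range $1\ll T\tau\ll1/|F_0^\sigma|$. For $F_0^\sigma<0$ the low-field change of the Lorenz number is then opposite in sign to the existing quasiballistic prediction, up to $T\tau=2/(\pi|F_0^\sigma|)$.

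## I. Introduction

Independent electrons that scatter elastically have thermal and electrical conductivities related by the Wiedemann-Franz law ($\hbar=k_B=1$),
$$
\mathrm L\equiv\frac{\kappa}{\sigma T}=\mathrm L_0\equiv\frac{\pi^2}{3e^2}.\tag{1.1}
$$
In two dimensions the electron-electron interaction gives singular corrections to both conductivities. For $\sigma$, the logarithm at $T\tau\ll1$ [1] and the linear correction at $T\tau\gg1$ are limits of a single function. It was obtained by Zala, Narozhny and Aleiner [2], who also treated a parallel field [3].

Less is known about $\kappa$. After conflicting early results [4,5], the diffusive Coulomb correction $\kappa-\mathrm L_0\sigma T=(T/12)\ln(Dk^2/T)$ was established in Refs. [6–8], where $D$ is the diffusion constant and $k$ the inverse screening radius. Schwiete and Finkel'stein [9] showed that it survives the renormalization-group flow. Cleaner systems have been studied with the Boltzmann equation [10–12], which contains no interference corrections, and plasmon heat transport has been studied in the hydrodynamic regime [13].

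The closest earlier works are those of Catelani and Aleiner [8] and of Catelani [14]. Their kinetic equation holds at any $T\tau$, but it was evaluated only with logarithmic accuracy in the singlet channel. The triplet channel and the field dependence were found only in the limits $T\tau\to0$ and $T\tau\to\infty$. To my knowledge, the thermal counterpart of the result of Ref. [2] has not been obtained.

I derive it here, including the parallel field. Instead of a kinetic equation I use a counting field for heat [15], together with the fluctuation determinant employed for interaction corrections to current statistics [16]. This reduces the problem to a $2\times2$ determinant, and all momentum integrals can then be done in closed form.

Section II presents the temperature dependence and Sec. III the field dependence. Both are derived in Sec. IV. Appendices A and B contain integrals and expansions, and Appendix C gives independent checks.

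## II. Temperature dependence of the Lorenz number

The model is that of Refs. [8,14]. The interaction acts in the particle-hole channel through angle-independent amplitudes: $F(q)=k/q+F_0^\rho$ for the singlet and $F_0^\sigma$ for the triplet. Weak localization and the Cooper channel are not included. The impurities are point-like Born scatterers with mean free path $l=v_F\tau$; Sec. IV C treats an arbitrary cross section.

The expansion parameter is $1/g$, where $g=2\pi\sigma_D/e^2$ and $\sigma_D$ is the Drude conductivity. (The formulas for $\delta\mathrm L/\mathrm L_0$ in Ref. [14] follow from those for $\kappa$ with this $g$, which is twice the one defined in its text.) I assume $T,E_Z\ll E_F$ and $|\delta\mathrm L|\ll\mathrm L_0$, and stay away from the Stoner instability.

The correction $\delta\mathrm L=\mathrm L-\mathrm L_0$ is a sum over the singlet and the three triplet projections $L_z$:
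$$
\frac{\delta\mathrm L}{\mathrm L_0}=\frac1{\pi g}\Big[\overline{K^s}+\sum_{L_z=0,\pm1}\overline{K^t}\Big].\tag{2.1}
$$
The bar denotes the normalized average
$$
\overline K=\frac6{\pi^2}\int_0^\infty\!dz\,\frac{z^2}{\sinh^2z}\,K(\omega),\qquad z=\frac{\omega}{2T}.\tag{2.2}
$$
In particular, $\overline\omega=18\zeta(3)T/\pi^2$ and $\overline{\omega^2}=(2\pi T)^2/5$. Also $\overline{\ln(\omega/T)}=c_2$ and $\overline{\omega^2\ln(\omega/T)}=c_4\overline{\omega^2}$. Here $c_n=\Psi(n+1)+\zeta'(n)/\zeta(n)$, with $\Psi$ the digamma function, so that $c_2\simeq0.353$ and $c_4\simeq1.442$.

The static amplitude $\Gamma(q)=F/(1+F)$ falls off at momenta of order $k$ or $k_F$. This region enters through one number per channel, $q_s$ or $q_t$, defined by
$$
\int_{q_0}^\infty\frac{dq}q\,\Gamma^2(q)=\Gamma^2(0)\ln\frac{q_{s,t}}{q_0},\qquad q_0\to0.\tag{2.3}
$$
For the weakly interacting Coulomb gas, $\ln q_s=\ln k-1$. In general $q_t\sim k_F$ is not universal, but it drops out of the field dependence. I neglect only terms that are small because $T$, $E_Z$ and $1/\tau$ are small compared with $v_Fk$ and $v_Fq_{s,t}$.

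### A. Singlet channel

Let $y=\omega\tau$, $R=\sqrt{1+y^2}$ and $\vartheta=\arctan(1/y)$. For all $y$,
$$
\begin{aligned}
K^s={}&\frac1{R^2}\ln\frac{kl}{2yR}-y^2\ln(q_sl)+\frac12\ln(2yR)-\frac7{12}+\frac{2\pi}3y\\
&+(\pi-\vartheta)\,y\Big(\frac1{R^2}-\frac34\Big)+\frac{y^2}{R^2}\Big[\frac{y^2}2-(1-y^2)\ln R\Big]\\
&-\frac{y^2}{12}\ln\frac Ry+\frac{y^2\ln(2R/y)-2y(3+y^2)\vartheta}{3(4+y^2)} .
\end{aligned}\tag{2.4}
$$
The first two terms contain the large logarithms found in Ref. [14]. In particular, $\overline{R^{-2}}$ is the function $g_1(2\pi T\tau)$ of that paper.

In the diffusive regime $K^s\to\frac12\ln(Dk^2/\omega)-\frac7{12}$. This fixes the constant under the logarithm:
$$
\frac{\delta\mathrm L^s}{\mathrm L_0}=\frac1{2\pi g}\Big[\ln\frac{Dk^2}T-c_2-\frac76\Big]\simeq\frac1{2\pi g}\ln\frac{0.219\,Dk^2}T.\tag{2.5}
$$
In the quasiballistic regime $K^s\to-y^2[\ln(v_Fq_s/\omega)-\frac12]-\pi y/12$, and
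$$
\frac{\delta\mathrm L^s}{\mathrm L_0}=-\frac1{\pi g}\Big\{\frac{(2\pi T\tau)^2}5\Big[\ln\frac{v_Fq_s}T-c_4-\frac12\Big]+\frac{3\zeta(3)}{2\pi}T\tau\Big\}.\tag{2.6}
$$
The constant is important here. For gas parameter $r_s\ll1$ one has $v_Fk=2\sqrt2\,r_sE_F$, and the square bracket equals $\ln(0.15\,r_sE_F/T)$. Logarithmic accuracy gave $\ln(E_F/T)$.

### B. Triplet channel

The same kernel describes zero and finite field, so I keep $L_z$ general. With $\Gamma=F_0^\sigma/(1+F_0^\sigma)$ and $E_Z^*=E_Z/(1+F_0^\sigma)$, define
$$
\gamma=\omega\tau\Gamma,\qquad y=(\omega-L_zE_Z^*)\tau,\qquad a=1-iy,\qquad b=1-i\gamma.\tag{2.7}
$$
For all $\gamma$ and $y$,
$$
K^t=\mathrm{Re}\Big[\frac{2S_1+S_2}{12}-\gamma^2S_3\Big],\tag{2.8}
$$
where
$$
\begin{aligned}
S_1={}&\frac{4\lambda}{1+a}-\frac{4a(2a+1)(b-1)}{(a+1)(a+b)}\ln\frac{2a}{a-b}-8(b-1)\ln(a-b),\\
S_2={}&\Big[4a-5-a^2-\frac{2(1-a^2)}{b-1}\Big]\lambda+\frac{a^2(b-1)^2}{b^2}\ln\frac a{a-b}-2-a-\frac ab,\\
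S_3={}&\ln(q_tl)-\frac{2\ln2+a\ln a}{2(a+b)}-\frac{a^*\ln a^*}{2(b-a)}-\sum_\pm\frac{b\,x_\pm^2\ln(1-x_\pm)}{(x_\pm+1)(x_\pm^2+y^2)} .
\end{aligned}\tag{2.9}
$$
Here $\lambda=\ln(a-1)-\ln(a-b)$, the $x_\pm$ are the roots of $x^2-bx-iy=0$, and all logarithms are principal. The kernel is unchanged when $\gamma$ and $y$ both change sign.

For $|\gamma|,|y|\ll1$,
$$
K^t\to-\frac13+\Big(\frac16+\frac y{3\gamma}\Big)\ln\Big|\frac y{y-\gamma}\Big| .\tag{2.10}
$$
At zero field this equals $\frac12\ln(1+F_0^\sigma)-\frac13[1-\ln(1+F_0^\sigma)/F_0^\sigma]$, the diffusive result of Refs. [8,14].

For $|\gamma|\gg1$ at fixed $r=y/\gamma$,
$$
K^t=-\gamma^2\Big[\ln\frac{q_tl}{|\gamma|}-\frac{r^2\ln|r|}{r^2-1}\Big]+\pi|\gamma|\,j(r)+O(\ln|\gamma|),\tag{2.11}
$$
with
$$
j(r)=\begin{cases}
-\dfrac23+\dfrac1{2(1-r)},& r<0,\\[2mm]
-\dfrac23-\dfrac r3+\dfrac{4r}{3(1+r)}+\dfrac{1-r}{2(1+r)^2},&0<r<1,\\[2mm]
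\dfrac23-\dfrac{3r+1}{2(1+r)^2},& r>1 .
\end{cases}\tag{2.12}
$$
At zero field $r=1/\Gamma$, and the three projections give
$$
\begin{aligned}
\frac{\delta\mathrm L^t}{\mathrm L_0}=\frac3{\pi g}\Big\{&-\frac{(2\pi T\tau\Gamma)^2}5\Big[\ln\frac{v_Fq_t}T-c_4+\frac{\Gamma^2\ln|\Gamma|}{1-\Gamma^2}\Big]\\
&+\frac{18\zeta(3)}\pi\,T\tau\,|\Gamma|\,j(1/\Gamma)\Big\}.
\end{aligned}\tag{2.13}
$$
For $-1<F_0^\sigma<0$ one has simply $|\Gamma|j(1/\Gamma)=\Gamma(4+3F_0^\sigma)/6$.

The logarithm in Eq. (2.13) is the known quasiballistic result. The linear term is new. It is of first order in the interaction, while the quadratic term is of second order. The condition $T\tau\gg1$ is therefore not sufficient to discard it.

## III. Parallel field dependence of the Lorenz number

The field affects only the projections $L_z=\pm1$. The change $\Delta\mathrm L=\mathrm L(T,H)-\mathrm L(T,0)$ is
$$
\frac{\Delta\mathrm L}{\mathrm L_0}=\frac{\overline{\Delta K}}{\pi g},\qquad\Delta K=K^t\big|_{L_z=1}+K^t\big|_{L_z=-1}-2K^t\big|_{L_z=0}.\tag{3.1}
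$$
The cutoff $q_t$ cancels. Equations (2.8) and (3.1) thus give $g\Delta\mathrm L/\mathrm L_0$ as a function of $T\tau$, $E_Z\tau$ and $F_0^\sigma$ alone.

### A. Diffusive regime

For $T\tau,E_Z\tau\ll1$, Eq. (2.10) gives
$$
\begin{aligned}
\Delta K={}&-\Big(\frac12+\frac1{3F_0^\sigma}\Big)\ln\Big|\frac{\omega^2-E_Z^2}{\omega^2-E_Z^{*2}}\Big|\\
&-\frac{E_Z}{3F_0^\sigma\omega}\ln\Big|\frac{(\omega+E_Z)(\omega-E_Z^*)}{(\omega-E_Z)(\omega+E_Z^*)}\Big| .
\end{aligned}\tag{3.2}
$$
Its average is the diffusive formula of Ref. [14]. At low field, $\Delta\mathrm L$ is positive for $-1<F_0^\sigma<0$.

The high-field saturation $\Delta\mathrm L=-\frac23\delta\mathrm L^t$ found there does not require $E_Z\tau\ll1$. Indeed, $K^t$ vanishes as $\gamma\to0$ at any fixed $y\ne0$. The $L_z=\pm1$ terms therefore drop out whenever $T$ is small compared with both $E_Z$ and $1/\tau$.

### B. Quasiballistic regime

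Inserting the first term of Eq. (2.11) in Eq. (3.1) reproduces the quasiballistic formula of Ref. [14] (its function $I_3$). The second term is the leading correction to it. The function $j$ jumps by $1/2$ at $r=1$, which corresponds to the Larmor frequency $\omega=E_Z$. This step marks the opening of heat transport by spin waves (Appendix C).

The linear term has qualitative consequences when $|F_0^\sigma|\ll1$. For $|y|\gg\max(1,|\gamma|)$ the kernel reduces to
$$
K^t\simeq\frac{2\pi}3\gamma\,\mathrm{sgn}\,y-\gamma^2\ln\frac{q_tl}{|y|},\tag{3.3}
$$
whatever the size of $\gamma$. Hence, for $T\tau\gg1$ and any value of $F_0^\sigma T\tau$,
$$
\frac{\Delta\mathrm L}{\mathrm L_0}=\frac1{\pi g}\Big[-\frac{4\pi}3F_0^\sigma\tau\,\overline{\omega\,\theta(E_Z-\omega)}+(F_0^\sigma\tau)^2\,\overline{\omega^2\ln|1-E_Z^2/\omega^2|}\Big].\tag{3.4}
$$
For $E_Z\ll T$ this becomes
$$
\frac{\Delta\mathrm L}{\mathrm L_0}=-\frac{(E_Z\tau)^2}{\pi g}\Big[(F_0^\sigma)^2+\frac{2F_0^\sigma}{\pi T\tau}\Big].\tag{3.5}
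$$

Reference [14] keeps only the first term of Eq. (3.5). It concludes that for $2\pi T\tau\gg1$ the Lorenz number first decreases with the field and then passes through a minimum. For the usual sign $F_0^\sigma<0$, Eq. (3.5) shows that the initial decrease occurs only above
$$
T^*=\frac2{\pi|F_0^\sigma|\tau}.\tag{3.6}
$$
For $1/\tau\ll T\ll T^*$ the first term of Eq. (3.4) dominates, and $\mathrm L$ increases monotonically with the field.

This window is wide: for $F_0^\sigma=-0.1$, Eq. (3.6) gives $2\pi T^*\tau=40$. The temperature $T^*$ lies within the perturbative range if $g(F_0^\sigma)^2\gg1$, up to a logarithm. At stronger coupling the sign of the low-field coefficient follows from Eq. (3.1).

## IV. Derivation

### A. Counting fields

I decouple the interaction with one charge and three spin fields $\phi$, each with Lagrangian $(\nu/2)\phi F^{-1}\phi$, where $\nu$ is the density of states. Let $\phi_\pm$ be their values on the two branches of the Keldysh contour.

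Current fluctuations are generated by shifting the electron phase by $\pm\boldsymbol\alpha\cdot\mathbf r/2$, and the time argument of all fields by $\pm\boldsymbol\beta\cdot\mathbf r/2$ [15]. The time shift generates the conserved energy current, including its interaction part. I take $\boldsymbol\alpha\parallel\boldsymbol\beta$.

An electron of energy $\epsilon$, measured from the chemical potential, then sees a vector potential $\pm\mathbf A/2$ with $\mathbf A=\boldsymbol\alpha+\boldsymbol\beta\epsilon$. At frequency $\omega$ the interaction becomes $F(\mathbf q\pm\omega\boldsymbol\beta/2)$. By the fluctuation-dissipation theorem, the generating function per unit time and area is, to second order,
$$
\ln\mathcal Z=-T\sigma\alpha^2/e^2-T^2\kappa\beta^2 .\tag{4.1}
$$
The mixed term vanishes by particle-hole symmetry.

The quasiclassical Green function $Q(\mathbf n)$, with $Q^2=1$, obeys the Eilenberger equation (see, e.g., Ref. [2]):
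$$
\mathbf v\cdot\nabla Q+\Big[-i\hat\epsilon-iE_Z^*\hat s_z+i\hat\phi+\tfrac i2\mathbf v\cdot\mathbf A\,\Sigma_z+\tfrac12\langle w\,Q(\mathbf n_1)\rangle_1,\;Q\Big]=0 .\tag{4.2}
$$
Here $\mathbf v=v_F\mathbf n$, $\hat s_z$ is the spin, the $\Sigma_i$ are Pauli matrices in branch space, and $\hat\phi=\mathrm{diag}(\phi_+,\phi_-)$. Angular brackets denote the average over directions. The impurity scattering rate is $w(\mathbf n\cdot\mathbf n_1)$, and the transport time is given by $1/\tau=\langle w\,(1-\mathbf n\cdot\mathbf n_1)\rangle_1$. In each channel the induced density is
$$
\delta n_\pm=-\nu\Big[\phi_\pm\pm\tfrac12\int d\epsilon\,\langle\delta Q_{\pm\pm}\rangle\Big].\tag{4.3}
$$

A similarity transformation with $e^{\epsilon\Sigma_z/4T}$ leaves the determinant below unchanged. It brings the equilibrium solution to the form
$$
Q=\Sigma_z\cos\Theta+\Sigma_x\sin\Theta,\qquad\cos\Theta=\tanh u,
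$$
with $u=\epsilon/2T$. For $\phi=0$ and $\mathbf A\neq0$ the same form solves Eq. (4.2) if $i\mathbf v\cdot\mathbf A\sin\Theta+\langle w\sin\delta\rangle_1=0$, where $\delta=\Theta(\mathbf n)-\Theta(\mathbf n_1)$. Thus
$$
u=\frac\epsilon{2T}+i\tau\,\mathbf v\cdot\mathbf A+u_2,\qquad u_2=O(A^2).\tag{4.4}
$$
The isotropic part of $u_2$ is fixed by an infinitesimal coupling to a bath at temperature $T$. It will drop out.

This solution gives the Drude conductivities. The correction of order $1/g$ is the Gaussian integral over $\phi$,
$$
\delta\ln\mathcal Z=-\sum_{\rm channels}\int_0^\infty\frac{d\omega}{2\pi}\int\frac{d^2q}{(2\pi)^2}\ln\det M ,\tag{4.5}
$$
where $M$ is the $2\times2$ matrix of the quadratic action. It contains the self-energy, vertex and drag diagrams with the dynamically screened interaction.

### B. Quadratic action

Primes denote quantities at energy $\epsilon-\omega$. The eigenvectors of $Q$ are $|+\rangle=(\cos\frac\Theta2,\sin\frac\Theta2)$ and $|-\rangle=(-\sin\frac\Theta2,\cos\frac\Theta2)$. The constraint $Q^2=1$ gives
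$$
\delta Q=d_1|+\rangle\langle-'|+d_2|-\rangle\langle+'| .
$$
The matrix elements of the field are $\langle+|\hat\phi|-'\rangle=-\rho\psi_1(\mathbf n)$ and $\langle-|\hat\phi|+'\rangle=\rho\psi_2(\mathbf n)$, with
$$
\rho^2=\frac{\tanh u-\tanh u'}2,\qquad\psi_{1,2}(\mathbf n)=\frac{\phi_\pm e^{\tilde z/2}-\phi_\mp e^{-\tilde z/2}}{\sqrt{2\sinh\tilde z}},\qquad\tilde z=u-u' .\tag{4.6}
$$
Let $\Omega=\omega-L_zE_Z^*$ and $\mu=\frac i2\mathbf v\cdot\mathbf A\cos\Theta+\frac12\langle w\cos\delta\rangle_1$. Linearizing Eq. (4.2) gives
$$
\begin{aligned}
&(-i\Omega+i\mathbf v\cdot\mathbf q+\mu+\mu')\,d_1\\
&\quad-\Big\langle w\Big[\cos\tfrac\delta2\cos\tfrac{\delta'}2\,d_1(\mathbf n_1)-\sin\tfrac\delta2\sin\tfrac{\delta'}2\,d_2(\mathbf n_1)\Big]\Big\rangle_1=-2i\rho\,\psi_1(\mathbf n).
\end{aligned}\tag{4.7}
$$
The equation for $d_2$ follows by exchanging $1\leftrightarrow2$ and reversing the signs of $\Omega$, $\mathbf q$ and the right-hand side.

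I use as variables the combinations $\psi_{1,2}$ defined by Eq. (4.6) at $\tilde z=z$. Let $G=1+1/F$ and $G_\pm=G(\mathbf q\pm\omega\boldsymbol\beta/2)$, and let $\bar\phi$ be the field at $(-\omega,-\mathbf q)$. By Eq. (4.3), the action is $iS=-\nu\,\bar\psi M\psi$ with
$$
\bar\psi M\psi=-i\big(G_+\bar\phi_+\phi_+-G_-\bar\phi_-\phi_-\big)+\frac i2\int d\epsilon\,\big\langle\rho\,[\bar\psi_1(\mathbf n)d_1-\bar\psi_2(\mathbf n)d_2]\big\rangle .\tag{4.8}
$$

At $\mathbf A=0$ the operator acting on $d_1$ is $\mathcal L^{-1}=-i\Omega+i\mathbf v\cdot\mathbf q+\langle w\rangle-\hat w$, where $\hat w$ has kernel $w$. Define $\chi=\mathcal L\,1$ and $\mathcal D=\langle\chi\rangle$. Since $\int\rho^2d\epsilon=\omega$ and $\bar\phi_+\phi_+-\bar\phi_-\phi_-=\bar\psi_1\psi_1-\bar\psi_2\psi_2$, the matrix $M$ is diagonal:
$$
M_{11}=M_{22}^*=\frac1{iV},\qquad V=\frac1{G+i\omega\mathcal D},\qquad\mathrm{Im}\,V=-\omega|V|^2\,\mathrm{Re}\,\mathcal D .\tag{4.9}
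$$
Here $V$ is the screened interaction.

Two simplifications follow. First, off-diagonal elements enter $\ln\det M$ only quadratically, so the $O(A^2)$ coupling between $d_1$ and $d_2$ can be dropped.

Second, $u_2$ drops out. It enters linearly, so only its isotropic part survives the average over the direction of $\mathbf q$. An isotropic change of $u(\epsilon)$ preserves $\int\rho^2d\epsilon=\omega$, and hence leaves the diagonal of $M$ unchanged at first order.

### C. General formula

Set $u_2=0$. Let $h=\tanh(\epsilon/2T)$ and $s^2=1-h^2$, and define
$$
\mathbf p=\tfrac12(\mathbf Ah+\mathbf A'h'),\qquad\mathbf p_0=\boldsymbol\beta\,Tz\coth z,\qquad\mathbf m=\frac{\boldsymbol\beta\,Tz}{\sinh z}.
$$
Energy averages are denoted by $[X]_\epsilon=(2\omega)^{-1}\int d\epsilon\,(h-h')X$. Terms of second order in $\mathbf A$ may be averaged over its direction, which is equivalent to averaging over that of $\mathbf q$. The counting fields enter Eq. (4.8) in four ways.

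*(i) The operator.* We have $\delta=-i\tau s\,(\mathbf v-\mathbf v_1)\cdot\mathbf A$ at first order. The two second-order terms in $\mu$ are $\mp\tau v_F^2A^2s^2/4$, and they cancel. The operator acting on $d_1$ becomes
$$
\mathcal L^{-1}+i\mathbf v\cdot\mathbf p-\tfrac18\tau^2v_F^2\,(A^2s^2+A'^2s'^2)\,\hat w_1 ,
$$
where $\hat w_1$ has kernel $w\,(1-\mathbf n\cdot\mathbf n_1)$.

*(ii) The factor $\rho$.* Write $\rho=\rho_0(1+\eta_1+\eta_2)$, with $\eta_n$ of order $A^n$. The identities
$$
As^2-A's'^2=(A-A')(1-hh')-(h-h')(Ah+A'h'),\qquad1-hh'=(h-h')\coth z
$$
give $\eta_1=-i\tau\mathbf v\cdot(\mathbf p-\mathbf p_0)$. Since $\int\rho^2d\epsilon=\omega$ for each $\mathbf n$, it follows that $[\mathbf p]_\epsilon=\mathbf p_0$ and $[\eta_2]_\epsilon=-[\eta_1^2]_\epsilon/2$.

Together, (i) and (ii) replace $\omega\mathcal D$ in $M_{11}$ by
$$
\begin{aligned}
\omega\mathcal D(\mathbf q+\mathbf p_0)&+\frac\omega2\big[(\mathbf p-\mathbf p_0)^2\big]_\epsilon\Big\{\tau^2v_F^2\mathcal D-\big\langle(\tau+\chi)v_i\mathcal Lv_i(\tau+\chi)\big\rangle\Big\}\\
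&+\frac{\omega\tau^2v_F^2}8\big[A^2s^2+A'^2s'^2\big]_\epsilon\,\langle\chi\hat w_1\chi\rangle .
\end{aligned}\tag{4.10}
$$
The two averages are computed in Appendix A:
$$
\begin{gathered}
\big[(\mathbf p-\mathbf p_0)^2\big]_\epsilon=\Phi+\frac{m^2}3,\qquad\frac14\big[A^2s^2+A'^2s'^2\big]_\epsilon=\Phi-\frac{2m^2}3,\\
\Phi=\frac T\omega\Big(\alpha^2+\frac{\pi^2T^2}3\beta^2\Big)\partial_z(z\coth z).
\end{gathered}\tag{4.11}
$$

*(iii) Mixing of $\psi_1$ and $\psi_2$.* The quantity $\tilde z=z+i\omega\tau\mathbf v\cdot\boldsymbol\beta$ does not depend on $\epsilon$. Equation (4.6) gives $\psi_{1,2}(\mathbf n)=\psi_{1,2}\cosh\xi+\psi_{2,1}\sinh\xi$, with $\xi=i\tau\mathbf v\cdot\mathbf m+O(\beta^2)$. This adds $-\frac12\omega\tau^2m^2(v_F^2\mathcal D+\langle v_i\mathcal L^*v_i\rangle)$ to $M_{11}$, and $i\omega\tau\,\mathbf m\cdot\langle\mathbf v(\chi+\chi^*)\rangle$ to $M_{12}=M_{21}$.

*(iv) The static term.* Use $p_0^2-m^2=\omega^2\beta^2/4$ and
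$$
\bar\phi_+\phi_++\bar\phi_-\phi_-=(\bar\psi_1\psi_1+\bar\psi_2\psi_2)\coth z+\frac{\bar\psi_1\psi_2+\bar\psi_2\psi_1}{\sinh z}.
$$
The static term then contributes $-iG(\mathbf q+\mathbf p_0)+\frac i4m^2\nabla_q^2G$ to $M_{11}$, and $-i\mathbf m\cdot\nabla_qG$ to $M_{12}$.

To collect the terms, define
$$
\begin{aligned}
P_1&=\tau^2\big(v_F^2\mathcal D-\langle v_i\mathcal Lv_i\rangle+v_F^2\langle\chi\hat w_1\chi\rangle\big),\\
P_2&=2\tau\langle v_i\mathcal Lv_i\chi\rangle+\langle\chi v_i\mathcal Lv_i\chi\rangle .
\end{aligned}\tag{4.12}
$$
For the velocity component along $\mathbf q$, particle conservation gives $iq\langle v_\parallel\chi\rangle=1+i\Omega\mathcal D$ and $q\langle v_\parallel\mathcal Lv_\parallel\rangle=\Omega\langle v_\parallel\chi\rangle$. Therefore
$$
\begin{aligned}
M_{11}={}&\frac1{iV(\mathbf q+\mathbf p_0)}+\frac{\omega\Phi}2(P_1-P_2)\\
&-m^2\Big[\frac\omega6(2P_1+P_2)+\omega\tau^2\,\mathrm{Re}\langle v_i\mathcal Lv_i\rangle-\frac i4\nabla_q^2G\Big],\\
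M_{12}={}&i\,\mathbf m\cdot\hat{\mathbf q}\,\Big[\frac{2\omega\tau\Omega}q\,\mathrm{Re}\,\mathcal D-\partial_qG\Big].
\end{aligned}\tag{4.13}
$$
The element $M_{22}$ is $M_{11}^*$ with $\mathbf p_0\to-\mathbf p_0$.

To avoid surface terms, I let $G$ tend to finite constants at $q\to0$ (a distant gate) and at $q\to\infty$. The final integrals do not depend on these regulators. The shift by $\mathbf p_0$ then disappears upon integration over $\mathbf q$.

What remains of $\ln\det M$ is $2\,\mathrm{Re}(iV\delta M_{11})-|V|^2M_{12}^2$, where $\delta M_{11}$ consists of the $\Phi$ and $m^2$ terms of Eq. (4.13). By Eq. (4.9), the square of the first term of $M_{12}$ cancels the longitudinal part of $\mathrm{Re}\langle v_i\mathcal Lv_i\rangle$. The term with $\nabla_q^2G$ is integrated by parts.

Now compare with Eq. (4.1). The terms proportional to $\Phi$ obey the Wiedemann-Franz law, with
$$
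\delta\sigma=-e^2\sum_{\rm channels}\int_0^\infty\frac{d\omega}{2\pi}\,\partial_z(z\coth z)\int\frac{d^2q}{(2\pi)^2}\,\mathrm{Im}\big[V(P_1-P_2)\big].\tag{4.14}
$$
The terms proportional to $m^2$ give $\kappa-\mathrm L_0\sigma T=(T/6)\sum\overline K$, where
$$
\begin{aligned}
K=\int_0^\infty\frac{q\,dq}2\Big\{&\frac\omega3\,\mathrm{Im}\big[V(2P_1+P_2)\big]+2\omega\tau^2\,\mathrm{Im}V\;\mathrm{Re}\langle v_\perp\mathcal Lv_\perp\rangle\\
&+\frac{2\tau\Omega}q\,\partial_qG\;\mathrm{Im}V+(\partial_qG\;\mathrm{Im}V)^2+\frac\omega2\,\partial_qG\;\mathrm{Im}\big(V^2\partial_q\mathcal D\big)\Big\}.
\end{aligned}\tag{4.15}
$$
Dividing by $\mathrm L_0\sigma_DT=\pi gT/6$ yields Eq. (2.1). Equation (4.15) holds for any impurity cross section and any $F(q)$, including gate screening.

### D. Triplet channel

From now on $w=1/\tau$, and I use units in which $v_F=\tau=1$. Let $\mathcal L_0=(a+i\mathbf q\cdot\mathbf n)^{-1}$ and $C=\sqrt{a^2+q^2}$, so that $\langle\mathcal L_0\rangle=1/C$. Then
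$$
\mathcal L=\mathcal L_0+\frac C{C-1}\,\mathcal L_0|1\rangle\langle1|\mathcal L_0 .
$$
The angular averages are
$$
\begin{gathered}
\mathcal D=\frac1{C-1},\qquad V=\Gamma\,\frac{C-1}{C-b},\qquad\langle v_\perp\mathcal Lv_\perp\rangle=\frac1{C+a},\\
\mathcal D-\langle v_i\mathcal Lv_i\rangle=\frac2{(C+a)(C-1)},\qquad\langle\chi\hat w_1\chi\rangle=\frac{2C}{(C+a)(C-1)^2},\\
\langle v_i\mathcal Lv_i\chi\rangle=\frac{a-1}{C(C-1)^2},\qquad\langle\chi v_i\mathcal Lv_i\chi\rangle=-\tfrac12\nabla_q^2\mathcal D .
\end{gathered}\tag{4.16}
$$
In the triplet channel $G$ is constant up to the cutoff, so only the first line of Eq. (4.15) contributes.

Its first term equals $\mathrm{Re}(2S_1+S_2)/12$, where
$$
S_n=(b-1)\int_a^\infty2C\,dC\,\frac{C-1}{C-b}\,P_n,\qquad n=1,2 .\tag{4.17}
$$
The path lies in $\mathrm{Re}\,C>1$, where there are no poles. After the Laplacian is integrated by parts,
$$
\begin{aligned}
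S_1&=4(b-1)\int_a^\infty\frac{C(2C-1)\,dC}{(C+a)(C-1)(C-b)},\\
S_2&=4(a-1)\lambda+(b-1)^2\int_a^\infty\frac{(C^2-a^2)\,dC}{C(C-1)^2(C-b)^2}.
\end{aligned}\tag{4.18}
$$
The divergence of $S_1$ at the upper limit is purely imaginary and does not contribute. Partial fractions give the first two lines of Eq. (2.9).

The second term of Eq. (4.15) contains both $C$ and $C^*$. It becomes rational in the variable $x=\mathrm{Re}\,C\ge1$, because
$$
C=x-\frac{iy}x,\qquad q^2=(x^2-1)\Big(1+\frac{y^2}{x^2}\Big),\qquad C+a=\frac{(x+1)(x-iy)}x .
$$
Using $\mathrm{Im}V=-\Gamma\gamma\,\mathrm{Re}\,(C-b)^{-1}$, this term equals $-\gamma^2\,\mathrm{Re}\,S_3$ with
$$
S_3=\int_1^{q_tl}\frac{(x^4+y^2)\,dx}{(x+1)(x^2+y^2)(x^2-bx-iy)} .\tag{4.19}
$$
At large $q$ the integrand is proportional to $\Gamma^2(q)/q$, so the upper limit is the one defined in Eq. (2.3). The residues at $x=-1,\ iy,\ -iy,\ x_\pm$ are, respectively,
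$$
\frac1{a+b},\qquad\frac a{2(a+b)},\qquad\frac{a^*}{2(b-a)},\qquad\frac{b\,x_\pm^2}{(x_\pm+1)(x_\pm^2+y^2)} .
$$
This gives the last line of Eq. (2.9).

### E. Singlet channel

Here $y=\omega$, and $G=1+q/k$ for $q\ll k$. The plasmon pole is at $q_p=2iya/k=(2yR/k)e^{i\vartheta}$. I split the integral at a momentum $q_1$ such that $|q_p|\ll q_1\ll\sqrt{yR}$.

For $q>q_1$ the terms containing $\partial_qG$ are negligible. One may set $b=a$, with the upper cutoff $q_s$. In Eq. (4.17) the lower limit becomes $C=a+q_1^2/2a$. The integrand has a simple pole at $C=b$, so this amounts to replacing $a-b$ by $q_1^2/2a$ in the logarithms of $S_1$ and $S_2$. The result is
$$
\begin{aligned}
\mathrm{Re}\frac{2S_1+S_2}{12}={}&\frac12\ln\frac{2yR}{q_1^2}-y(\pi-\vartheta)+\frac{2\pi y}3-\frac13\\
&-\frac{y^2}{12}\ln\frac Ry+\frac{y^2\ln(2R/y)-2y(3+y^2)\vartheta}{3(4+y^2)} .
\end{aligned}\tag{4.20}
$$
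In Eq. (4.19) we have $x^2-ax-iy=(x-1)(x+iy)$, and the lower limit is $x^2=1+q_1^2/R^2$. Hence
$$
-y^2\,\mathrm{Re}\,S_3=-y^2\ln q_s+\frac{y^2}{R^2}\Big[\ln q_1-(1-y^2)\ln R+\frac{y^2}2\Big].\tag{4.21}
$$

For $q<q_1$, expanding Eq. (4.16) gives
$$
V=\frac{k\,q_p}{q(q_p-q)},\quad2P_1+P_2=-\frac{3(2a-1)}{ay^2},\quad\langle v_\perp\mathcal Lv_\perp\rangle=\frac1{2a},\quad\partial_q\mathcal D=\frac q{ay^2}.
$$
The first line of Eq. (4.15) then contributes
$$
\frac1{R^2}\ln\frac{q_1}{|q_p|}+y(\pi-\vartheta)\Big(1+\frac1{R^2}\Big).\tag{4.22}
$$
The three terms of its second line contribute $-y(\pi-\vartheta)$, $\frac14[1+y(\pi-\vartheta)]$ and $-\frac12$. In the sum of these with Eqs. (4.20)–(4.22), $q_1$ cancels and Eq. (2.4) follows.

## V. Conclusions

Equations (2.1), (2.4) and (2.8) give the Lorenz number at order $1/g$ across the whole diffusive-to-quasiballistic crossover, in a parallel field of any strength $E_Z\ll E_F$. The field dependence, Eq. (3.1), is independent of the cutoff. It involves only $g$, $\tau$ and $F_0^\sigma$, which can be taken from electrical measurements on the same sample.

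The exact kernels contain a term linear in $T\tau$ that is absent from the earlier limiting formulas. At weak coupling it dominates the field dependence up to $T\tau\sim1/|F_0^\sigma|$, and for $F_0^\sigma<0$ it reverses the sign of the low-field effect below the temperature (3.6). The truly ballistic regime, where $|\delta\mathrm L|\sim\mathrm L_0$, requires a resummation and is not covered here.

## Appendix A: Energy integrals

In this appendix $x=\epsilon/2T$ and $x'=x-z$, and all integrals are over $x$. With $J=\pi^2z/6+2z^3/3$, the basic moments are
$$
\int(h-h')=2z,\qquad\int x^2(h-h')=\int x'^2(h-h')=J,\qquad\int xx'(h-h')=J-z^3,
$$
together with $\int s^2=2$ and $\int x^2s^2=\pi^2/6$.

The identity $hh'=1-(h-h')\coth z$ implies
$$
hs'^2=s'^2\coth z-\frac{h-h'}{\sinh^2z},\qquad(h-h')^2=2(h-h')\coth z-s^2-s'^2 .
$$
These relations reduce the required integrals to the basic moments. With $N=\partial_z(z\coth z)$,
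$$
\begin{aligned}
\int(h-h')(s^2+s'^2)&=\int(h-h')(h+h')^2=4N,\\
\int(h-h')(x^2s^2+x'^2s'^2)&=\frac{\pi^2}3N-\frac{4z^3}{3\sinh^2z},\\
\int(h-h')(xh+x'h')^2&=\frac{\pi^2}3N+2z^3+\frac{8z^3}{3\sinh^2z}.
\end{aligned}
$$
Terms proportional to $\alpha\beta$ are odd under $x\leftrightarrow-x'$ and vanish. Subtracting $p_0^2$ from $[p^2]_\epsilon$ gives Eq. (4.11).

## Appendix B: Quasiballistic expansion

By symmetry it suffices to take $\gamma>0$. Let $\theta_r=1$ for $0<r<1$, and $\theta_r=0$ otherwise. As $\gamma\to\infty$, the imaginary parts of $\lambda$ and $\ln[a/(a-b)]$ tend to $-\pi\theta_r$. Up to terms of order one,
$$
\mathrm{Re}\,S_1=4\pi\gamma\,\mathrm{sgn}(r-1)+\frac{8\pi\gamma r\,\theta_r}{1+r},\qquad\mathrm{Re}\,S_2=-4\pi\gamma r\,\theta_r .
$$

In $S_3$ the roots are $x_+\simeq1-r-i\gamma$ and $x_-\simeq r+ir(r-1)/\gamma$. The residues, and the phases of the logarithms that multiply them, are:

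| Pole | Residue | Phase |
|---|---|---|
| $iy$ | $\frac r{2(r+1)}+\frac{i(1-r)}{2\gamma(1+r)^2}$ | $-\frac\pi2\,\mathrm{sgn}\,r$ |
| $-iy$ | $\frac r{2(r-1)}-\frac i{2\gamma(r-1)}$ | $\frac\pi2\,\mathrm{sgn}\,r$ |
| $x_+$ | $\frac1{1-r^2}+\frac{i(1+r^2)}{\gamma(r-1)(1+r)^2}$ | $\frac\pi2$ |
| $x_-$ | $-\frac i{\gamma(1+r)}$ | $-\pi\,\theta(r-1)$ |

The pole at $-1$ contributes to the real part only at order $\gamma^{-2}$. Hence
$$
\mathrm{Re}\,S_3\simeq\ln\frac{q_tl}\gamma-\frac{r^2\ln|r|}{r^2-1}+\frac\pi\gamma\Big[\frac{(|r|-1)^2}{2(r-1)(1+r)^2}+\frac{\theta(r-1)}{1+r}\Big].
$$
Equations (2.11) and (2.12) follow.

For $|y|\gg\max(1,|\gamma|)$, we have $\mathrm{Re}\,S_1\to4\pi\gamma\,\mathrm{sgn}\,y$, while $\mathrm{Re}\,S_2$ is negligible. In $S_3$ the residues at $\pm iy$ tend to $1/2$ and the others to zero. This gives Eq. (3.3).

In Eq. (3.1) the projections $L_z=\pm1$ combine into one integral over the whole $\omega$ axis. If $y$ is taken as the integration variable, the field enters only through $\gamma$ and the smooth thermal weight. The corrections to Eq. (3.3) then change Eq. (3.4) by relative amounts $1/T\tau$ and $|F_0^\sigma|$, up to logarithms, for any $E_Z\tau$.

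## Appendix C: Independent checks

*Electrical conductivity.* For point-like impurities, Eq. (4.14) reads
$$
\delta\sigma=-\frac{e^2}{8\pi^2}\sum_{\rm channels}\int_0^\infty\frac{d\omega}\omega\,\partial_z(z\coth z)\,\mathrm{Re}(S_1-S_2).
$$
At zero field, $\mathrm{Re}(S_1-S_2)$ tends to $4[1-\ln(1+F_0^\sigma)/F_0^\sigma]$ for $y\ll1$ and to $4\pi\gamma$ for $y\gg1$. These limits give the Altshuler-Aronov logarithm and the linear term $e^2\Gamma T\tau/\pi$ per channel.

In the singlet channel, the small-$y$ expansion is $4+5\pi y/2$. It reproduces the factor $1-\frac38f(0)$, with $f(0)=1$, in Eq. (2.16b) of Ref. [2].

*Collective modes.* By elementary kinetic theory, a weakly damped boson with group velocity $v_g$ and energy relaxation time $\tau_b$ contributes $K=\frac\pi2q|v_g|\tau_b$.

For plasmons, $v_g=\omega/2q$ and $\tau_b=\tau$, so $K=\pi y/4$. This is the large-$y$ limit of the linear term from the region $q<q_1$ in Sec. IV E.

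For spin waves, the pole $C=b$ gives $y-\gamma=q^2l^2/[2(\gamma+i)]$ near the Larmor frequency. Hence $q|v_g|\tau_b=|\gamma|$ and $K=\pi|\gamma|/2$, which is exactly the jump in Eq. (2.11).

*Friedel oscillations.* At first order in $\Gamma$, ballistic scattering on Friedel oscillations [2,3] can be described by an energy-dependent conductivity. Its contribution per channel is
$$
\delta\sigma(\epsilon)=\frac{e^2\Gamma T\tau}\pi\ln\Big[2\cosh\frac{\epsilon-L_zE_Z}{2T}\Big].
$$
Inserting it in the single-particle formulas for $\sigma$ and $\kappa$ gives a low-field change of $\kappa-\mathrm L_0\sigma T$ equal to $-\Gamma\tau E_Z^2/3\pi$. This agrees with the second term of Eq. (3.5), which is responsible for the sign reversal.

## References

1. B. L. Altshuler and A. G. Aronov, in *Electron-Electron Interactions in Disordered Systems*, edited by A. L. Efros and M. Pollak (North-Holland, Amsterdam, 1985).
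2. G. Zala, B. N. Narozhny, and I. L. Aleiner, Phys. Rev. B **64**, 214204 (2001); arXiv:cond-mat/0105406.
3. G. Zala, B. N. Narozhny, and I. L. Aleiner, Phys. Rev. B **65**, 020201(R) (2001).
4. C. Castellani, C. Di Castro, G. Kotliar, P. A. Lee, and G. Strinati, Phys. Rev. Lett. **59**, 477 (1987).
5. D. V. Livanov, M. Yu. Reizer, and A. V. Sergeev, Sov. Phys. JETP **72**, 760 (1991).
6. R. Raimondi, G. Savona, P. Schwab, and T. Lück, Phys. Rev. B **70**, 155109 (2004).
7. D. R. Niven and R. A. Smith, Phys. Rev. B **71**, 035106 (2005).
8. G. Catelani and I. L. Aleiner, JETP **100**, 331 (2005); arXiv:cond-mat/0405333.
9. G. Schwiete and A. M. Finkel'stein, Phys. Rev. B **93**, 115121 (2016); JETP **122**, 567 (2016).
10. A. O. Lyakhov and E. G. Mishchenko, Phys. Rev. B **67**, 041304(R) (2003).
11. A. Principi and G. Vignale, Phys. Rev. Lett. **115**, 056603 (2015).
12. A. Lucas and S. Das Sarma, Phys. Rev. B **97**, 245128 (2018).
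13. D. Zverevich and A. Levchenko, arXiv:2306.13534.
14. G. Catelani, Phys. Rev. B **75**, 024208 (2007); arXiv:cond-mat/0610344.
15. M. Kindermann and S. Pilgram, Phys. Rev. B **69**, 155334 (2004); arXiv:cond-mat/0312430.
16. D. A. Bagrets, Phys. Rev. Lett. **93**, 236803 (2004); D. A. Bagrets and Yu. V. Nazarov, Phys. Rev. Lett. **94**, 056801 (2005).
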